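\documentclass[11pt]{amsart}
\usepackage{amsfonts, amsthm, amsmath, amssymb}
\usepackage[top=1in,bottom=1in,left=1in,right=1in]{geometry}
\usepackage{hyperref}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\unit}{\mathbf{1}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Com}{\operatorname{Com}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\uHom}{\operatorname{\underline{Hom}}}
\newcommand{\ini}{\operatorname{in}}
\newcommand{\Spin}{\operatorname{Spin}}
\newcommand{\der}{\mathrm{der}}
\newcommand{\ad}{\mathrm{ad}}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

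\begin{document}

\title{Self-dual integral forms of holomorphic vertex operator algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the self-dual integral forms of the vertex operator algebra attached to a positive definite even unimodular lattice. We also show that every self-dual integral form of a holomorphic vertex operator algebra is the tensor product of one of these with a form that has no vectors of weight 1. This answers Griess's question of whether self-dual integral forms are unique: a holomorphic lattice vertex operator algebra has exactly one if and only if the lattice contains no root system of type $D_4$, and one example of central charge 24 has more than $10^{121}$.
\end{abstract}

\maketitle

\tableofcontents

\subsection*{Introduction}

Vertex algebras have come with integral forms since their definition in \cite{B86}. The most useful forms are the self-dual ones, whose graded pieces are unimodular for the invariant bilinear form, because these remain simple modulo every prime. Borcherds constructed such a form in the vertex operator algebra $V_L$ of each even unimodular lattice $L$ (see also \cite{DG12}), and Carnahan \cite{C19} constructed one in the moonshine module, as required by the modular moonshine program of \cite{BR96}. These are existence theorems, and they leave open what other forms there may be. In Topic 10.2 of \cite{G19}, Griess asked whether a self-dual integral form of a holomorphic vertex operator algebra is unique up to equivalence. In this paper we show that the answer is no, and we find all of the forms, up to a tensor factor with no vectors of weight 1.

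The closest earlier result is the theorem of Carnahan and Kobayashi \cite{CK25}. It says that the automorphism group scheme of Borcherds's form of $V_L$ is an extension of a finite constant group by a split reductive group over $\bZ$. Twisting by a torsor under this group scheme produces another self-dual form, and Gross's groups over $\bZ$ \cite{Gr96} supply nontrivial torsors. The difficulty lies in the converse. A self-dual form is given to us only as a collection of unimodular lattices that is closed under the products. No torus or root group is known to act on it, and its reduction modulo a prime could conceivably be a new vertex algebra.

Our result (Theorem \ref{thm:main}) is that this does not happen. Every self-dual integral form of $V_L$ is a twist of Borcherds's form, and the equivalence classes are parametrized by the finite set
\[ \Bigl( \prod_i H^1(\bZ, \tilde{G}_i) \Bigr) \Big/ O(\hat{L}), \]
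where the $\tilde{G}_i$ are the split simply connected groups attached to the components of the root system of $L$. This set is a single point exactly when all components have type $A$. For example, the form is unique for the Leech lattice and eight other Niemeier lattices, and for no other nonzero even unimodular lattice of rank at most 24. The forms of $V_{E_8}$ correspond to the semisimple groups of type $E_8$ over $\bZ$. We also determine which $V_L$ have a positive definite self-dual integral form.

For a general holomorphic vertex operator algebra $V$, we show that a self-dual integral form forces a decomposition $V = V_L \otimes W$ with $W_1 = 0$, and that the form decomposes accordingly. This gives a complete classification when the central charge is at most 24 and $V_1 \neq 0$. Our method does not apply to the factor $W$. In particular, we do not address the special case of the moonshine module, which Griess also raises.

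The strategy is taken from \cite{CK25}. There, an automorphism is conjugated after a covering until it normalizes the torus, and it is then read off from the lowest weight vectors $e^\alpha$. We treat a form in the same way, after extending scalars to the ring of all algebraic integers. The step that needs a new argument is the conjugation itself, since we have no group scheme in which to apply conjugacy of tori. Instead, we degenerate the form along a cocharacter. The limit is still self-dual, and it is easily recognized from the vectors $e^\alpha$. The first discrepancy between the form and its limit is a derivation, which we show to be a combination of root vectors. Removing the discrepancies one at a time gives the conjugating element.

\subsection*{Overview of the paper}

In section 1, we recall forms, lattice vertex algebras, and the grading defined by a Cartan subalgebra.

In section 2, we degenerate a self-dual form along a cocharacter, and obtain the decomposition $V = V_L \otimes W$.

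In section 3, we show that over the algebraic integers, the lattice factor of a self-dual form is conjugate to the standard form.

In section 4, we descend to $\bZ$, compute the resulting set of torsors, and prove the main theorem.

In section 5, we list some remaining questions.

\subsection*{Acknowledgements}

Besides \cite{CK25}, we borrow several ideas. The degeneration in section 2 is modeled on initial ideals in commutative algebra. Lemma \ref{lem:splitting} is an integral analogue of the factorization of free fermions in \cite{GS88}. Faithfully flat descent was applied to vertex algebras in \cite{C19}; see also \cite{GMP26} and its references. The cohomological arguments in section 4 follow the pattern of \cite{Gr96} and \cite{Co15}.

\section{Review of forms of vertex operator algebras}

\subsection{Self-dual forms}

Vertex operator algebras are defined over $\bC$, and their automorphisms fix the conformal vector $\omega$. We write $V_m$ for the subspace of weight $m$, and $Y(u,z) = \sum_n u_n z^{-n-1}$. The commutant of a subset $E \subset V$ is
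\[ \Com(E) = \{ v \in V \mid u_n v = 0 \text{ for all } u \in E,\ n \geq 0 \}. \]

\begin{defn}
A vertex operator algebra $V$ is \textbf{holomorphic} if it is simple, of CFT type, self-contragredient, rational and $C_2$-cofinite, and every irreducible $V$-module is isomorphic to $V$.
\end{defn}

Such a $V$ has a unique invariant bilinear form with $(\unit,\unit) = 1$ \cite{L94}. This form is symmetric, nondegenerate and preserved by automorphisms, and distinct weight spaces are orthogonal. For $a,b \in V_1$ we set $\langle a,b \rangle = -(a,b)$, so that $a_1 b = \langle a,b \rangle \unit$. The adjoint of $a_0$ is $-a_0$.

\begin{defn}
Let $R$ be a subring of $\bC$. An \textbf{$R$-form} of $V$ is a graded $R$-submodule $B = \bigoplus_m B_m$ that contains $\unit$ and is closed under all products $u_n v$, such that each $B_m$ is finitely generated and projective, and $B_m \otimes_R \bC \to V_m$ is bijective. It is \textbf{self-dual} if
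\[ B = \{ v \in V \mid (v,B) \subset R \}, \]
that is, if the bilinear form restricts to a perfect $R$-valued pairing on each $B_m$. Two $R$-forms are \textbf{equivalent} if an automorphism of $V$ takes one to the other. An \textbf{integral form} is a $\bZ$-form.
\end{defn}

If $B$ is a self-dual $R$-form and $R \subset R' \subset \bC$, then $R'B \cong B \otimes_R R'$ is a self-dual $R'$-form. If a homogeneous operator preserves a self-dual form, then so does its adjoint.

\begin{rem}
We do not require $\omega \in B$. All self-dual integral forms of lattice vertex operator algebras of unimodular lattices will turn out to contain $\omega$, so their classification does not depend on this convention.
\end{rem}

\subsection{Lattice vertex algebras} \label{sec:lattice}

Let $L$ be a positive definite even unimodular lattice, with root system $\Phi = \{ \alpha \in L \mid \langle \alpha,\alpha \rangle = 2 \}$. The vertex operator algebra $V_L$ is holomorphic, and it is graded by $L$. We use the following facts from \cite{FLM88}.
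\begin{enumerate}
\item The part of degree $\alpha$ has lowest weight $\langle \alpha,\alpha \rangle/2$. Its lowest weight space is spanned by a vector $e^\alpha$, and $(e^\alpha, e^{-\alpha}) = \pm 1$.
\item We have $e^\alpha_n e^\beta = \pm e^{\alpha+\beta}$ for $n = -\langle \alpha,\beta \rangle - 1$.
\end{enumerate}

\begin{thm} \label{thm:standard} (\cite{B86}, \cite{DG12}; see also \cite{C19} section 2.4)
The vectors $e^\alpha$ generate a self-dual integral form $V_{L,\bZ}$ of $V_L$, which is graded by $L$ and contains $\omega$. For any basis $\alpha_1,\ldots,\alpha_r$ of $L$, it is generated by the vectors $e^{\pm\alpha_i}$.
\end{thm}

We call $V_{L,R} = V_{L,\bZ} \otimes R$ the \textbf{standard form}. Let $O(\hat{L})$ be the usual group of lifts of isometries of $L$. It is an extension of $O(L)$ by $\Hom(L,\pm 1)$, and it acts on $V_{L,\bZ}$. Let $\Gamma$ be the quotient of $O(L)$ by the Weyl group of $\Phi$.

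\begin{thm} \label{thm:CK} (\cite{CK25} Theorem 4.4.1)
The automorphisms of the graded vertex algebra $V_{L,\bZ}$ form a smooth affine group scheme $A$ of finite type over $\bZ$, and $A$ fixes $\omega$. It has a split reductive normal subgroup $G$ with root system $\Phi$, whose maximal torus $T = \uHom(L,\bG_m)$ acts through the $L$-grading. The quotient $A/G$ is the constant group $\Gamma$, and $O(\hat{L}) \subset A(\bZ)$ surjects onto it.
\end{thm}

We note that $T(\bZ) = \Hom(L,\pm 1)$ lies in $O(\hat{L})$. Since $A$ is flat and $A(\bC) = \Aut V_L$ preserves the bilinear form, so does $A$.

\subsection{Charges}

Let $V$ be holomorphic.

\begin{thm} \label{thm:mason} (\cite{M14} Theorem 1, and sections 4, 7 and 12)
The Lie algebra $V_1$ is reductive. If $\fh \subset V_1$ is a Cartan subalgebra, then $\langle -,- \rangle$ is nondegenerate on $\fh$, and the operators $h_0$ for $h \in \fh$ are semisimple on $V$. The double commutant $\Com(\Com(\fh))$ is the vertex operator algebra $V_L$ of a positive definite even lattice $L \subset \fh$ of rank $\dim \fh$.
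\end{thm}

\begin{defn}
A vector $v \in V$ has \textbf{charge} $\lambda \in \fh$ if $h_0 v = \langle h,\lambda \rangle v$ for all $h \in \fh$. We write $V^\lambda$ for the space of such vectors, and $X \subset \fh$ for the group generated by the $\lambda$ with $V^\lambda \neq 0$.
\end{defn}

Charges add under products, $V^\lambda$ is orthogonal to $V^\mu$ unless $\lambda + \mu = 0$, and $V_1 \cap V^0 = \fh$. As a $V_L$-module, $V$ is a direct sum of modules attached to cosets of $L$ in the dual lattice $L^\vee$ \cite{DLM97}. Thus $L \subset X \subset L^\vee$. The next lemma is well known.

\begin{lem} \label{lem:flow}
If $\mu \in \fh$ satisfies $\langle \mu, X \rangle \subset \bZ$, then $\mu \in L$.
\end{lem}
\begin{proof}
Let $\Delta(z) = z^{\mu_0} \exp\bigl( -\sum_{k \geq 1} \mu_k (-z)^{-k}/k \bigr)$. By a theorem of Li (see \cite{M14} section 9), the operators $Y(\Delta(z)v,z)$ make $V$ into an irreducible $V$-module. Since $V$ is holomorphic, there is a linear bijection $\psi: V \to V$ with
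\[ Y(v,z)\psi = \psi\, Y(\Delta(z)v,z). \]
We have $\Delta(z)h = h + \langle \mu,h \rangle z^{-1}\unit$ for $h \in \fh$, and $\Delta(z)w = w$ for $w \in \Com(\fh)$. Therefore $\psi(\unit)$ has charge $\mu$ and lies in $\Com(\Com(\fh)) = V_L$.
\end{proof}

\section{Degeneration along a cocharacter}

In this section and the next, we write $S = \overline{\bZ}$ for the ring of all algebraic integers, and $K = \overline{\bQ}$ for its fraction field. The ring $S$ is a B\'ezout domain, so finitely generated torsion-free $S$-modules are free.

We fix a holomorphic $V$ and a self-dual $S$-form $B$, and set $V_K = KB$. We choose a Cartan subalgebra $\fh_K$ of $(V_K)_1$, and let $\fh$ be its complex span. Since $K$ is algebraically closed, $V_K$ is graded by charge, and $X \subset \fh_K$. The form $B$ itself need not be graded by charge.

\subsection{Initial forms}

\begin{defn}
Let $\xi: X \to \bZ$ be a homomorphism. Write $V[j]$ for the sum of the $V^\lambda$ with $\xi(\lambda) = j$, whose elements have \textbf{degree} $j$, and set $V[{\geq} j] = \bigoplus_{i \geq j} V[i]$. Let $\ini_j(B)$ be the projection of $B \cap V[{\geq} j]$ to $V[j]$. The \textbf{initial form} of $B$ with respect to $\xi$ is $\ini(B) = \bigoplus_j \ini_j(B) \subset V_K$.
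\end{defn}

\begin{lem} \label{lem:initial}
The initial form is a self-dual $S$-form of $V$. Given $m \geq 0$, we may choose $\xi$ so that $\ini(B)$ is graded by charge in all weights at most $m$.
\end{lem}
\begin{proof}
Degrees add under products, so $\ini(B)$ is closed under products, and it clearly contains $\unit$.

Fix a weight $k$, and let $F^j = B_k \cap V[{\geq} j]$. The quotient $B_k/F^j$ is finitely generated and torsion-free, hence free. Thus the $F^j$ form a flag of direct summands of $B_k$, and $F^j$ spans the $K$-vector space $(V_K)_k \cap V[{\geq} j]$. It follows that $\ini_j(B)_k \cong F^j/F^{j+1}$ is free of finite rank and spans $(V_K)_k \cap V[j]$. So $\ini(B)$ is an $S$-form.

The orthogonal complement of $V[{\geq} j]$ is $V[{\geq} 1-j]$, so the orthogonal complement of $F^j$ in $B_k$ is $F^{1-j}$. The pairing on $B_k$ is perfect and the $F^j$ are direct summands. We therefore obtain a perfect pairing
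\[ F^j/F^{j+1} \times F^{-j}/F^{1-j} \to S. \]
For $x \in V[{\geq} j]$ and $y \in V[{\geq} {-j}]$, the value $(x,y)$ is the pairing of the components of degrees $j$ and $-j$. Hence $\ini_j(B)$ and $\ini_{-j}(B)$ are dual to each other.

For the last claim, only finitely many charges occur in weights at most $m$, and we choose $\xi$ to be injective on this finite set.
\end{proof}

\subsection{The lattice factor}

\begin{prop} \label{prop:unimodular}
The lattice $L$ is unimodular, and $V = V_L \otimes W$, where $W$ is holomorphic and $W_1 = 0$. Furthermore, $W = \Com(V_1)$ and $V_L = \Com(W)$, so the two factors do not depend on $\fh$.
\end{prop}
\begin{proof}
Choose $m \geq 1$ such that the charges occurring in weights at most $m$ generate $X$, and choose $\xi$ as in Lemma \ref{lem:initial}. Then $H = \ini(B) \cap \fh$ is the part of $\ini(B)$ of weight 1 and charge 0, so it is a self-dual lattice in $\fh_K$.

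Suppose that $V^\lambda \cap V_k \neq 0$ for some $k \leq m$. For $h \in H$, the operator $h_0$ preserves the nonzero finitely generated free module $\ini(B)_k \cap V^\lambda$, and acts on it by the scalar $\langle h,\lambda \rangle$. This scalar therefore lies in $S$. Since $H$ is self-dual, we get $\lambda \in H$. Thus $X \subset H$, and
\[ \langle X,X \rangle \subset S \cap \bQ = \bZ. \]
Lemma \ref{lem:flow} now gives $X = L$, and a second application gives $L^\vee = L$.

Since $V_L$ is holomorphic, $V$ is a direct sum of copies of the $V_L$-module $V_L$. Hence $V = V_L \otimes W$, with $W = \Com(V_L) = \Com(\fh)$. Tensoring with $V_L$ identifies $W$-modules with $V$-modules, and $V/C_2(V)$ is the tensor product of the corresponding quotients of $V_L$ and $W$. So $W$ is holomorphic. A vector $w \in W_1$ has charge 0, so it lies in $\fh$, and it is orthogonal to $\fh$ because $h_1 w = 0$ for all $h \in \fh$. Thus $W_1 = 0$. Finally, the inclusions $\fh \subset V_1 \subset V_L$ give $\Com(V_1) = W$.
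\end{proof}

\section{Conjugacy of forms}

We keep the notation of section 2, so $V = V_L \otimes W$, and the bilinear form on $V$ is the product of those on the factors. We identify $V_L$ and $W$ with subspaces of $V$, and write $U = V_{L,S}$ for the standard form. We will show that an automorphism of $V_L$ moves $B$ to a form that contains $U$.

\subsection{Forms that contain the standard form}

\begin{lem} \label{lem:splitting}
Let $B'$ be a self-dual $S$-form of $V$ that contains $U$. Then $B' \cap W$ is a self-dual $S$-form of $W$, and $B' = U \otimes_S (B' \cap W)$. In particular, $B'$ is graded by charge.
\end{lem}
\begin{proof}
Let $u \in U$ have weight $k$. The operator $u_{-1}$ preserves $B'$, so its adjoint $u_{-1}^\dagger$ does too. The adjoint acts only on the factor $V_L$, where it lowers weights by $k$. For $v \in V_L$ and $w \in W$, it therefore kills $v \otimes w$ if $v$ has weight less than $k$, and takes it to $(u,v)\unit \otimes w$ if $v$ has weight $k$.

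Choose a homogeneous basis $\{u^i\}$ of $U$. By Theorem \ref{thm:standard}, the dual basis $\{\check{u}^i\}$ also lies in $U$. Write $x \in B'$ as a finite sum $\sum_i u^i \otimes w^i$, and choose $i$ such that $u^i$ has the largest weight among the nonzero terms. Then $\unit \otimes w^i = (\check{u}^i_{-1})^\dagger x$ lies in $B'$, and so does $u^i \otimes w^i = u^i_{-1}(\unit \otimes w^i)$. We subtract this term from $x$. By induction on the number of terms, every $w^i$ lies in $B' \cap W$.

This proves the decomposition. Since $U_0 = S\unit$, it exhibits $B' \cap W$ as an orthogonal direct summand of $B'$ that spans $W$. So $B' \cap W$ is a self-dual form.
\end{proof}

\begin{lem} \label{lem:limit}
There exist $\xi: L \to \bZ$ and $t \in T(\bC)$ such that $\ini(tB)$ contains $U$.
\end{lem}
\begin{proof}
Let $\alpha_1,\ldots,\alpha_r$ be a basis of $L$, and apply Lemma \ref{lem:initial} with $m \geq \langle \alpha_i,\alpha_i \rangle/2$ for all $i$. The subspace of $V$ of weight $\langle \alpha_i,\alpha_i \rangle/2$ and charge $\pm\alpha_i$ is the line $\bC e^{\pm\alpha_i}$. The form $\ini(B)$ meets these two lines in free modules of rank 1, which are dual to each other. Since $(e^{\alpha_i},e^{-\alpha_i}) = \pm 1$, they are generated by $c_i e^{\alpha_i}$ and $c_i^{-1} e^{-\alpha_i}$ for some $c_i \in \bC^\times$.

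Define $t$ by $t(\alpha_i) = c_i^{-1}$. Then $\ini(tB) = t \cdot \ini(B)$ contains all $e^{\pm\alpha_i}$, and these generate $U$.
\end{proof}

\subsection{Derivations}

Let $B'$ be as in Lemma \ref{lem:splitting}, and let $Q = KB'/B'$. This module is graded by weight and charge, and the products $x_n u$ and $u_n x$ are well defined in $Q$ for $x \in Q$ and $u \in U$.

\begin{defn}
A \textbf{derivation of charge} $\lambda \in L$ is an $S$-linear map $D: U \to Q$ that preserves weights, raises charges by $\lambda$, and satisfies $D(u_n v) = (Du)_n v + u_n (Dv)$ for all $u,v \in U$ and $n \in \bZ$.
\end{defn}

For example, if $\lambda \in \Phi$ and $c \in K$, then $c e^\lambda_0$ induces a derivation of charge $\lambda$.

\begin{lem} \label{lem:derivations}
Let $D$ be a derivation of charge $\lambda \neq 0$. If $\lambda \notin \Phi$, then $D = 0$. If $\lambda \in \Phi$, then $D$ is induced by $c e^\lambda_0$ for some $c \in K$.
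\end{lem}
\begin{proof}
The kernel of $D$ is a vertex subalgebra of $U$. By fact (2) of section \ref{sec:lattice}, the set
\[ \Sigma = \{ \alpha \in L \mid De^\alpha = 0 \} \]
is closed under addition, and by Theorem \ref{thm:standard}, $D = 0$ if $\Sigma = L$. The vector $De^\alpha$ has charge $\alpha + \lambda$ and weight $\langle \alpha,\alpha \rangle/2$. By fact (1), it vanishes whenever $\alpha + \lambda$ is longer than $\alpha$. In particular, $\Sigma$ contains every $\alpha$ with $\langle \alpha,\lambda \rangle \geq 0$.

Write $\lambda = k\nu$ with $\nu$ primitive and $k \geq 1$. Since $L$ is unimodular, there is $\gamma \in L$ with $\langle \gamma,\nu \rangle = -1$. Every $\alpha \in L$ with $\langle \alpha,\nu \rangle < 0$ is the sum of a positive multiple of $\gamma$ and a vector orthogonal to $\nu$. Thus $D = 0$ as soon as $\gamma \in \Sigma$. We compute
\[ \langle \gamma+\lambda, \gamma+\lambda \rangle - \langle \gamma,\gamma \rangle = k\,(k \langle \nu,\nu \rangle - 2). \]
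This is positive unless $\lambda \in \Phi$, which proves the first claim.

If $\lambda \in \Phi$, then $\gamma + \lambda$ and $\gamma$ have the same length, so $De^\gamma$ is the class of a $K$-multiple of $e^{\gamma+\lambda} = \pm e^\lambda_0 e^\gamma$. For a suitable $c \in K$, the derivation $D - c e^\lambda_0$ of charge $\lambda$ kills $e^\gamma$, and is therefore zero.
\end{proof}

\subsection{Successive approximation}

\begin{thm} \label{thm:conjugacy}
Let $B$ be a self-dual $S$-form of $V = V_L \otimes W$. Then $B \cap W$ is a self-dual $S$-form of $W$, and there is an automorphism $g$ of $V_L$ such that
\[ B = g(V_{L,S}) \otimes_S (B \cap W). \]
\end{thm}
\begin{proof}
Automorphisms of $V_L$ act on $V$ and fix $W$ pointwise. By Lemma \ref{lem:splitting}, it suffices to move $B$ by such an automorphism to a form that contains $U$. By Lemma \ref{lem:limit}, we may assume that $B' = \ini(B)$ contains $U$. Then $B'$ is graded by charge, and $KB' = KB = V_K$.

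We say that $B$ has \emph{order} $d \geq 1$ if, for each $j$ and each $u \in U$ of degree $j$, there exists $b \in B$ with
\[ b \in u + V[{\geq} j+d]. \]
The inclusion $U \subset \ini(B)$ says that $B$ has order 1.

Suppose that $B$ has order $d$. Given $u$ and $b$ as above, let $x$ be the component of $b$ of degree $j+d$, and let $Du$ be the class of $x$ in $Q = V_K/B'$. Two choices of $b$ differ by an element of $B \cap V[{\geq} j+d]$, whose component of degree $j+d$ lies in $B'$. So we obtain a well-defined $S$-linear map $D: U \to Q$. It raises degrees by $d$, and it preserves weights because $B$ is graded by weight.

Let $u', b', x'$ be a second such triple, with $u'$ of degree $j'$. Since $2d \geq d+1$, we have
\[ b_n b' \in u_n u' + (x_n u' + u_n x') + V[{\geq} j+j'+d+1]. \]
Thus $D$ satisfies the Leibniz rule. Its homogeneous components are derivations of charges $\lambda$ with $\xi(\lambda) = d$, and these charges are nonzero. By Lemma \ref{lem:derivations}, $D$ is induced by
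\[ E = \sum_{\lambda \in \Phi,\ \xi(\lambda) = d} c_\lambda e^\lambda_0 \qquad \text{for some } c_\lambda \in K. \]
If there are no such roots, we set $E = 0$.

The automorphism $g_d = \exp(-E)$ of $V_L$ preserves $V_K$. It is the sum of $1 - E$ and terms that raise degrees by at least $2d$. Hence $g_d B$ is a self-dual form with the same initial form $B'$, and
\[ g_d b \in u + (x - Eu) + V[{\geq} j+d+1]. \]
Here $x - Eu$ lies in $B' = \ini(g_d B)$. We may therefore subtract from $g_d b$ an element of $g_d B \cap V[{\geq} j+d]$ whose component of degree $j+d$ is $x - Eu$. This shows that $g_d B$ has order $d+1$.

We replace $B$ by $g_d B$ and repeat. Since $\Phi$ is finite, $g_d = 1$ for all large $d$. After finitely many changes, we reach a form that has order $d$ for every $d$. Only finitely many degrees occur in each weight space, so this form contains $U$.
\end{proof}

\section{The set of self-dual forms}

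All torsors and cohomology sets in this section are taken in the fppf topology.

\subsection{Descent}

\begin{prop} \label{prop:descent}
Let $R \subset \bC$ be the ring of integers of a number field, and let $V$ be a holomorphic vertex operator algebra that has a self-dual $R$-form. Write $V = V_L \otimes W$ as in Proposition \ref{prop:unimodular}.
\begin{enumerate}
\item The map $(B',B'') \mapsto B' \otimes_R B''$ is a bijection from pairs of self-dual $R$-forms of $V_L$ and $W$ to self-dual $R$-forms of $V$. It induces a bijection on equivalence classes.
\item Twisting the standard form gives a bijection from $H^1(R,A)$ to the set of equivalence classes of self-dual $R$-forms of $V_L$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $B$ be a self-dual $R$-form of $V$. The results of sections 2 and 3 apply to $SB$, and $S$ is faithfully flat over $R$.

The subspaces $W = \Com(V_1)$ and $V_L = \Com(W)$ are cut out by linear equations over the fraction field of $R$. Hence $B' = B \cap V_L$ and $B'' = B \cap W$ are $R$-forms of $V_L$ and $W$. In each weight they are direct summands of $B$, so $SB' = SB \cap V_L$ and $SB'' = SB \cap W$. By Theorem \ref{thm:conjugacy}, after base change to $S$, the product map $B' \otimes_R B'' \to B$ is bijective and the pairings on $B'$ and $B''$ are perfect. By faithful flatness, the same holds over $R$.

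Conversely, a tensor product of self-dual forms is self-dual, and it determines its factors. Every automorphism of $V$ preserves $W$ and $V_L$, so $\Aut V = \Aut V_L \times \Aut W$. This proves (1).

For (2), let $B'$ be a self-dual $R$-form of $V_L$. Theorem \ref{thm:conjugacy} gives an isomorphism $V_{L,S} \to B' \otimes_R S$. It takes the finitely many generators $e^{\pm\alpha_i}$ into $B' \otimes_R R'$, for the ring of integers $R'$ of some finite extension. It therefore restricts to a homomorphism $V_{L,R'} \to B' \otimes_R R'$, which is bijective because $S$ is faithfully flat over $R'$. Thus the sheaf of isomorphisms from $V_{L,R}$ to $B'$ is an $A$-torsor, and $B'$ is the corresponding twist.

Conversely, given an $A$-torsor, faithfully flat descent (\cite{C19} section 2) yields a graded vertex algebra over $R$ with finitely generated projective pieces. The bilinear form is $A$-invariant, so it descends, and it remains perfect. The torsor has a $\bC$-point, which realizes the twist as a self-dual $R$-form of $V_L$.

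Finally, two torsors are isomorphic if and only if their twists are isomorphic as graded vertex algebras. Such an isomorphism extends to an element of $A(\bC) = \Aut V_L$, so this happens if and only if the forms are equivalent.
\end{proof}

\subsection{Reduction to the simply connected group}

From now on we work over $\bZ$. We use three classical facts. The scheme $\operatorname{Spec} \bZ$ has no nontrivial connected finite \'etale cover, its Picard group is trivial, and $H^2(\bZ,\bG_m) = 0$. By the Kummer sequence, the last two imply that $H^2(\bZ,\mu_n) = 0$ for all $n$.

Let $\rho: \tilde{G} \to G_{\der}$ be the simply connected cover of the derived group of $G$ (see \cite{Co14}). Then $\tilde{G} = \prod_i \tilde{G}_i$, with one split factor for each irreducible component of $\Phi$. The kernel $\mu$ of $\rho$ is a product of groups $\mu_n$. It is central, and it lies in the split torus $\tilde{T} = \rho^{-1}(T)$. The conjugation action of $O(\hat{L})$ on $G_{\der}$ lifts uniquely to $\tilde{G}$, and so $O(\hat{L})$ acts on $H^1(\bZ,\tilde{G}) = \prod_i H^1(\bZ,\tilde{G}_i)$.

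\begin{prop} \label{prop:orbits}
The map $H^1(\bZ,\tilde{G}) \to H^1(\bZ,A)$ is surjective, and its fibers are the orbits of $O(\hat{L})$.
\end{prop}
\begin{proof}
An $A$-torsor reduces to $G$, because $H^1(\bZ,\Gamma)$ is trivial. It reduces further to $G_{\der}$, because $G/G_{\der}$ is a split torus. It then lifts to $\tilde{G}$, because $H^2(\bZ,\mu) = 0$. This proves surjectivity.

Conjugation by an element of $A(\bZ)$ does not change a class in $H^1(\bZ,A)$, so each orbit lies in a fiber. For the converse, we use \v{C}ech cocycles for an fppf cover $\bZ \to R'$, and write $a_1, a_2$ for the two pullbacks to $R' \otimes R'$ of an $R'$-point $a$. Let $c$ and $c'$ be cocycles with values in $\tilde{G}$, such that
\[ \rho(c') = a_1^{-1} \rho(c)\, a_2 \qquad \text{for some } a \in A(R'). \]

The images of $a_1$ and $a_2$ in $A/G$ agree, so the image of $a$ descends to an element of $\Gamma$. Lift this element to $x \in O(\hat{L})$. Replacing $a$ by $x^{-1}a$ and $c$ by $x^{-1}cx$, we may assume that $a \in G(R')$.

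In the same way, the image of $a$ in $G/G_{\der}$ descends to a $\bZ$-point. The kernel of $T \to G/G_{\der}$ is a split torus, so this point lifts to $T(\bZ) \subset O(\hat{L})$. We may therefore assume that $a \in G_{\der}(R')$.

After refining the cover, $a$ lifts to $\tilde{G}$. Then $c'$ is cohomologous to $cz$, for a cocycle $z$ with values in $\mu$. Since $H^1(\bZ,\tilde{T})$ is trivial, we have $z = s_1^{-1} s_2$ for some $s \in \tilde{T}(R')$. The point $t = \rho(s)$ satisfies $t_1 = t_2$, so it lies in $T(\bZ)$. Conjugation by $t$ takes $c$ to $s_1 c s_1^{-1}$, and this is cohomologous to
\[ s_1^{-1} (s_1 c s_1^{-1}) s_2 = cz. \]
Thus the classes of $c$ and $c'$ lie in the same orbit.
\end{proof}

\begin{rem}
The sets $H^1(\bZ,\tilde{G}_i)$ are the subject of \cite{Gr96} and \cite{Co15}. By the Hasse principle and strong approximation, every class in $H^1(\bR,\tilde{G}_i)$ comes from $\bZ$, and it does so uniquely unless the twisted real group is compact. In the compact case, the integral classes obey a mass formula.
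\end{rem}

\subsection{Real structures}

For a class $c \in H^1(\bZ,\tilde{G})$, we write $G^c$ for the twist of $G$ by $c$. This is the identity component of the automorphism group scheme of the corresponding form, so equivalent forms give isomorphic groups $G^c$.

A positive definite even unimodular lattice $M$ of rank $2n$ is a nondegenerate quadratic form over $\bZ$, so it defines a torsor under the split orthogonal group $O_{2n}$. As in the proof of Proposition \ref{prop:orbits}, this torsor reduces to $SO_{2n}$ and lifts to a class $c_M \in H^1(\bZ,\Spin_{2n})$. The twisted group is $\Spin(M)$, which is compact over $\bR$.

\begin{prop} \label{prop:unique}
The self-dual integral forms of $V_L$ are all equivalent if and only if $\Phi$ contains no root system of type $D_4$, that is, if and only if every component of $\Phi$ has type $A$.
\end{prop}
\begin{proof}
Projective $\bZ$-modules of finite rank are free, so $H^1(\bZ,SL_n)$ is trivial. If every component has type $A$, uniqueness follows from Propositions \ref{prop:descent} and \ref{prop:orbits}.

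Otherwise, the Dynkin diagram of $\Phi$ has a subdiagram of type $D_4$. The corresponding Levi subgroup of $G$ is the centralizer of a subtorus $T' \subset T$. Let $c$ be the image of $c_{E_8}$ under the homomorphism $\Spin_8 \to \tilde{G}$ given by the subdiagram. Since $\Spin_8$ centralizes $T'$, the split torus $T'$ is also a subgroup of $G^c$. Its centralizer there has a derived group of type $D_4$ that is compact over $\bR$.

In a split real group, every split torus lies in a split maximal torus, and so has a split centralizer. Thus $G^c$ is not split over $\bR$, and the form attached to $c$ is not equivalent to the standard form.
\end{proof}

\begin{prop} \label{prop:definite}
There is a self-dual integral form of $V_L$ on which the invariant bilinear form is positive definite if and only if $\Phi$ spans $L \otimes \bQ$ and every component of $\Phi$ has type $D_{4k}$ or $E_8$.
\end{prop}
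\begin{proof}
Suppose that the form attached to $c \in H^1(\bZ,\tilde{G})$ is positive definite. The group $G^c$ acts faithfully on a finite sum of weight spaces and preserves the bilinear form, so it is compact over $\bR$. It has the same center as $G$, so this center contains no nontrivial torus, and $\Phi$ spans $L \otimes \bQ$.

Every irreducible representation of the split group $\tilde{G}_i$ is defined over $\bR$, and twisting by $c$ gives a real form of this representation for the compact group $\tilde{G}_i^c$. Now $SU(n)$ for $n \geq 2$, the compact group $\Spin(2n)$ for $4 \nmid n$, and the compact simply connected groups $E_6$ and $E_7$ all have irreducible representations with no real form. These are the standard, half-spin, 27-dimensional and 56-dimensional representations, respectively. Only the types $D_{4k}$ and $E_8$ remain.

Conversely, suppose that $\Phi$ satisfies the conditions. Each $\tilde{G}_i$ has a torsor whose twist is compact over $\bR$. For type $D_{4k}$ we take $c_M$ with $M$ of rank $8k$. For type $E_8$ we take one of the compact groups over $\bZ$ in \cite{Gr96}, noting that the split group of type $E_8$ is its own automorphism group. Let $B$ be the form attached to the product $c$ of these torsors, and let $\sigma$ be complex conjugation with respect to $\bR B$.

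The algebra $V_L$ is unitary \cite{DL14}, so it has an antilinear involution $\sigma_0$ on whose fixed points the invariant form is positive definite. Both $\sigma$ and $\sigma_0$ define compact real forms of the semisimple Lie algebra $(V_L)_1$. After moving $B$ by an element of $G(\bC)$, we may assume that they agree there. The automorphism $z = \sigma\sigma_0$ is then trivial on $(V_L)_1$. It lies in $T(\bC)$ by \cite{DN99} Lemma 2.5, and hence in the center of $G(\bC)$.

The common center of $G$ and $G^c$ is $\uHom(L/\bZ\Phi,\bG_m)$. For the root systems in question, $L/\bZ\Phi$ is killed by 2, so the center is a product of copies of $\mu_2$. Thus $z$ comes from an action of $\mu_2$ on $B$, and $B = B_+ \oplus B_-$ is the direct sum of the eigenspaces of $z$. Then $B_+ \oplus \sqrt{-1}\,B_-$ is again a self-dual integral form. Its complex conjugation is $z\sigma = \sigma_0$, so it is positive definite.
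\end{proof}

\subsection{Main Theorem}

\begin{thm} \label{thm:main}
Let $V$ be a holomorphic vertex operator algebra that has a self-dual integral form. Then $V = V_L \otimes W$ canonically, where $L$ is a positive definite even unimodular lattice, and $W$ is holomorphic with $W_1 = 0$. The self-dual integral forms of $V$ are precisely the tensor products of self-dual integral forms of the two factors. Two of them are equivalent if and only if the corresponding factors are equivalent.

Furthermore, the following hold for any positive definite even unimodular lattice $L$ with root system $\Phi$.
\begin{enumerate}
\item The equivalence classes of self-dual integral forms of $V_L$ are in natural bijection with the finite set $\bigl( \prod_i H^1(\bZ,\tilde{G}_i) \bigr)/O(\hat{L})$, where $\tilde{G}_i$ ranges over the split simply connected groups attached to the components of $\Phi$.
\item Each of these forms contains $\omega$. It becomes isomorphic to the standard form over $\overline{\bZ}$, and over $\bZ_p$ for every prime $p$.
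\item There is exactly one equivalence class if and only if $\Phi$ contains no root system of type $D_4$.
\item There is a positive definite self-dual integral form if and only if $\Phi$ spans $L \otimes \bQ$ and all of its components have type $D_{4k}$ or $E_8$.
\end{enumerate}
\end{thm}
\begin{proof}
The first paragraph follows from Propositions \ref{prop:unimodular} and \ref{prop:descent}. The bijection in (1) is the combination of Propositions \ref{prop:descent} and \ref{prop:orbits}. Finiteness holds because a flat affine group scheme of finite type over $\bZ$ has only finitely many torsors (\cite{GMB13} Proposition 5.1).

For (2), the vector $\omega \in V_{L,\bZ}$ is fixed by $A$, so it descends to every twist. The claim over $\overline{\bZ}$ is Theorem \ref{thm:conjugacy}. The group $\tilde{G}$ is smooth with connected fibers, so its torsors over $\bZ_p$ are trivial by Lang's theorem and Hensel's lemma.

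Parts (3) and (4) are Propositions \ref{prop:unique} and \ref{prop:definite}.
\end{proof}

\begin{cor}
Let $V$ be holomorphic of central charge at most 24, with $V_1 \neq 0$. All statements below refer to self-dual integral forms up to equivalence.
\begin{enumerate}
\item If $V$ has a form, then $V$ is a lattice vertex operator algebra, so its forms are classified by Theorem \ref{thm:main}.
\item $V$ has exactly one form if and only if $V = V_L$, where $L$ is the Leech lattice or the Niemeier lattice with root system $A_1^{24}$, $A_2^{12}$, $A_3^8$, $A_4^6$, $A_6^4$, $A_8^3$, $A_{12}^2$ or $A_{24}$.
\item The forms of $V_{E_8}$ are in bijection with the isomorphism classes of semisimple groups of type $E_8$ over $\bZ$. There are more than $13934$ of them.
\item The algebra $V_{D_{24}^+}$ has more than $10^{121}$ forms.
\end{enumerate}
\end{cor}
\begin{proof}
In the decomposition $V = V_L \otimes W$, the lattice $L$ is nonzero, so $W$ has central charge at most 16. By \cite{DM04}, $W$ is either $\bC$ or a lattice vertex operator algebra of rank 8 or 16. Since $W_1 = 0$, we have $W = \bC$. This proves (1), and (2) follows from the list of even unimodular lattices of rank at most 24 (\cite{CS99} chapter 16).

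For $L = E_8$, the group $\Gamma$ is trivial, and $A = G$ is the split group of type $E_8$. Since $G$ is its own automorphism group, its torsors classify the semisimple groups of type $E_8$ over $\bZ$. By the mass formula in \cite{Gr96}, the sum of $1/|G'(\bZ)|$ over the compact ones $G'$ is
\[ 2^{-8} \prod_d |\zeta(1-d)| > 13934, \]
where $d$ ranges over $2, 8, 12, 14, 18, 20, 24, 30$. This proves (3).

For $L = D_{24}^+$, we have $\tilde{G} = \Spin_{48}$, so each positive definite even unimodular lattice $M$ of rank 48 gives a form, by way of $c_M$. Suppose that $M$ and $M'$ give equivalent forms. The twisted adjoint groups are then isomorphic, so $M$ and $M'$ define the same torsor under $\Aut(G_{\ad}) = O_{48}/\mu_2$. The fibers of
\[ H^1(\bZ,O_{48}) \to H^1(\bZ,O_{48}/\mu_2) \]
are the orbits of $H^1(\bZ,\mu_2) = \{\pm 1\}$, which acts by changing the sign of a quadratic form. As both lattices are positive definite, they are isometric. By the Minkowski--Siegel formula (\cite{CS99} chapter 16), these lattices have total mass greater than $10^{121}$, which proves (4).
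\end{proof}

\section{Additional questions}

We close with some problems that our arguments leave open.
\begin{enumerate}
\item If $W$ is holomorphic with $W_1 = 0$, can it have two inequivalent self-dual integral forms? Theorem \ref{thm:main} reduces what remains of the classification to such $W$, where there is no torus along which to degenerate.
\item If some primes are inverted in the base ring, the proof of Proposition \ref{prop:unimodular} no longer forces $L$ to be unimodular. One may ask whether a self-dual form is still conjugate, after a covering, to one that is graded by charge.
\item For odd unimodular lattices, one expects a similar classification of forms of vertex operator superalgebras. Vectors of norm 1 would contribute free fermions, and hence quadratic forms that need not be even.
\item The positive definite forms in Proposition \ref{prop:definite} have finite automorphism groups, and their weight spaces are unimodular lattices. It would be interesting to know which groups and lattices occur, already for $V_{E_8}$.
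\end{enumerate}

\end{document}
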